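\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CVaR}{\mathrm{CVaR}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Ordering Without Convexity in the Distribution-Free Newsvendor Problem: Scarf's Rule for Every Distortion and Every Law-Invariant Coherent Risk Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
What should a newsvendor order if she knows only the mean and variance of demand and weights probabilities in an arbitrary way? Li, Mao and Valimoradi (2025) answered this question for convex distortion functions with a square-integrable derivative. We solve the problem for every distortion function, with no convexity, continuity or integrability assumption, and for every law-invariant coherent or convex risk measure. The optimal order is minus the slope of the convex envelope of an explicit function of the cost-to-price ratio. We then determine the exact range of risk-averse orders. There is an elementary ceiling beyond which no decision maker who respects second-order stochastic dominance gains by ordering, and mean--CVaR preferences come arbitrarily close to it. The ceiling lies strictly above Scarf's order at every cost ratio at which ordering is profitable. Hence no cost threshold guarantees that risk aversion lowers the order. The envelope rule for convex risk measures, and the ceiling, extend to several products with unknown dependence.
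\end{abstract}

\section{Introduction}

\citet{S58} found the order that maximizes worst-case expected profit when only the mean and variance of a nonnegative demand are known. His rule was later extended to CVaR \citep{NST18} and to the mean--standard deviation criterion \citep{HDZ14}. The most general rule known to us is Theorem 3.1 of \citet{LMV25}. It covers those preferences in the dual theory of \citet{Y87} whose distortion function $h$ is convex and satisfies $h'\in L^2$.

That theorem leaves out two large classes. The first is the rest of the dual theory, including Value-at-Risk, range Value-at-Risk and the inverse-S weighting of \citet{TK92}. The second consists of the coherent risk measures that are not comonotonic additive, such as expectiles. A behavioral question also remains. With a known distribution, risk aversion lowers the order \citep{EGS95,CR08}. Under ambiguity, \citet{LMV25} show that it can raise the order, and on the strength of examples they propose that it always lowers the order when ordering is costly.

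Much more is known about evaluating a fixed decision. Moment bounds for coherent risk measures are due to \citet{L18} and \citet{CRV18}. Nonconvex distortions are handled through convex envelopes by \citet{SZ23}, \citet{PWW25} and \citet{CLM25}. \citet{CLY24} bound distortion risk measures of stop-loss and limited losses, with applications to reinsurance. Recently \citet{LPST26} gave optimality conditions for worst-case distorted utility, including a range Value-at-Risk version of Scarf's bound, and \citet{GLWZ26} treated spectral risk measures over general convex ambiguity sets. To our knowledge, these works do not give the optimal order for either class above. For nonconvex $h$ the ordering game need not have a saddle point, and replacing $h$ by its convex envelope gives a wrong order (Example~\ref{ex:gap}).

Our approach is to vary the cost ratio. We compute the profit guaranteed to a newsvendor who is told the demand distribution before she orders, as a function of that ratio. The convex envelope of this function solves the problem of the newsvendor who is not told.

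\medskip
\noindent\textbf{Summary of contributions.}
\begin{enumerate}
\item We find the optimal value and all optimal orders for every distortion and every law-invariant convex risk measure (Theorem~\ref{th:main}).
\item For a single distortion we give the order in closed form, up to one monotone scalar equation and a one-dimensional envelope (Theorem~\ref{th:single}). For convex $h$ this recovers the earlier rule without its integrability hypothesis and corrects the equation for its threshold (Corollary~\ref{co:convex}).
\item We find the sharp range of risk-averse orders. It shows that the proposed behavioral principle cannot hold with a cost threshold common to all preferences (Theorem~\ref{th:range}).
\item We extend the results for convex risk measures to several products (Theorem~\ref{th:multi}).
\end{enumerate}

\section{Problem Formulation}

The unit price and cost satisfy $p>c>0$. Ordering $x\ge0$ when demand is $S$ produces the loss $\psi(x,S)=cx-p\min\{S,x\}$. The cdf $F$ of $S$ belongs to the set $\cS$ of cdfs on $\R_+$ with mean $\mu>0$ and standard deviation $\sigma>0$. We write $\bar F=1-F$ and
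\[
\beta=\frac cp,\qquad r=\frac\sigma\mu,\qquad M=\sqrt{\mu^2+\sigma^2},\qquad u_0=\frac1{1+r^2}.
\]
The distribution $F_0$ with mass $u_0$ at $M^2/\mu$ and the remaining mass at $0$ lies in $\cS$. For a law-invariant criterion $\rho$, the problem is
\begin{equation}\label{eq:prob}
\rho^{\rm wc}=\min_{x\ge0}R(x),\qquad R(x)=\sup_{F\in\cS}\rho^F(\psi(x,S)).
\end{equation}

A \emph{distortion} is any nondecreasing $h:[0,1]\to[0,1]$ with $h(0)=0$ and $h(1)=1$. For a bounded loss $X$ put $\rho_h(X)=\int_0^\infty(1-h(F_X(t)))\dd t-\int_{-\infty}^0h(F_X(t))\dd t$. For continuous $h$ this equals $\int_0^1\mathrm{VaR}_u(X)\dd h(u)$, and $h(u)=(u-\alpha)_+/(1-\alpha)$ gives $\CVaR_\alpha$. Directly from the definition,
\begin{equation}\label{eq:choquet}
\rho_h^F(\psi(x,S))=cx-p\int_0^xh(\bar F(y))\dd y .
\end{equation}
We solve \eqref{eq:prob} for all criteria of the form
\begin{equation}\label{eq:class}
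\rho(X)=\sup_{h\in\cK}\{\rho_h(X)-\kappa(h)\},
\end{equation}
where $\cK$ is any nonempty family of distortions and $\kappa:\cK\to[0,\infty)$ has infimum $0$. Every law-invariant convex risk measure with $\rho(0)=0$, on the bounded random variables of a standard atomless space, has this form with each $h\in\cK$ convex. If it is coherent, one may take $\kappa=0$ \citep{K01,FR05,JST06}. Table~\ref{tab} lists some criteria that are newly covered.

\begin{table}[h]
\centering\small
\caption{Criteria outside the scope of the earlier ordering rule}\label{tab}
\begin{tabular}{lll}
\hline
Criterion&Distortion&Obstacle\\
\hline
Proportional hazards, $0<\gamma\le1/2$&$1-(1-u)^\gamma$&$h'\notin L^2$\\
Range Value-at-Risk&$\min\{(u-\alpha_1)_+/(\alpha_2-\alpha_1),1\}$&not convex\\
Inverse-S weighting, e.g.\ $\gamma=0.61$&$u^\gamma/(u^\gamma+(1-u)^\gamma)^{1/\gamma}$&not convex\\
Averages of quantiles&step functions&not continuous\\
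Expectiles&a family with two slopes&not a single distortion\\
\hline
\end{tabular}
\end{table}

\section{Optimal Ordering Rule}

Fix a distortion $h$ and a cost ratio $b\in(0,1]$. Put
\[
s_b=\sup\{u:h(u)\le b\},\qquad g_b=(h-b)_+ .
\]
Let $\check g_b$ be the largest continuous convex function on $[0,1]$ below $g_b$. Its left derivative $z_b$ is nonnegative and nondecreasing on $(0,1)$. With $\|\cdot\|$ the norm of $L^2(0,1)$, define
\begin{align}
\Gamma_h(b)&=\sup_{\lambda\ge0}\big\{\lambda\mu-M\|(\lambda-z_b)_+\|\big\},\label{eq:Gamma}\\
\Gamma_h^0(b)&=\mu\inf\Big\{\theta\frac{g_b(u)}u+(1-\theta)\frac{g_b(v)}v:\ 0<u\le v\le1,\ 0\le\theta\le1,\ \frac{\theta^2}u+\frac{1-\theta^2}v\ge1+r^2\Big\},\label{eq:Gamma0}
\end{align}
and $W_h=\max\{\Gamma_h,\Gamma_h^0\}$. If $s_b>0$, a small $u=v$ gives $\Gamma^0_h(b)=0$. Thus $W_h=\Gamma_h$ unless $h$ jumps at $0$.

\begin{theorem}\label{th:main}
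Let $\rho$ be any criterion of the form \eqref{eq:class}. Define
\[
W(b)=\inf_{h\in\cK}\{W_h(b)+\kappa(h)/p\},
\]
and let $\check W$ be the greatest convex minorant of $W$ on $(0,1]$. Then
\begin{equation}\label{eq:R}
R(x)=cx-p\inf_{0<b\le1}\{bx+W(b)\},\qquad \rho^{\rm wc}=-p\,\check W(\beta).
\end{equation}
The optimal orders form the interval $[-\check W'_+(\beta),-\check W'_-(\beta)]$, where $\check W'_\pm$ are the right and left derivatives.
\end{theorem}

For a general family the infimum over $\cK$ remains, as it does in the moment bound of \citet{L18}. Example~\ref{ex:exp} evaluates it for expectiles. For a single distortion with $h(0+)=0$ the slope can be computed explicitly. Put $\beta_0=h(u_0-)$. For $b<\beta_0$, let $\lambda_b$ be the unique positive root of
\begin{equation}\label{eq:root}
\int_0^1(\lambda-z_b)_+^2\dd u=(1+r^2)\Big(\int_0^1(\lambda-z_b)_+\dd u\Big)^2 .
\end{equation}
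The ratio of the two sides is monotone in $\lambda$. Define
\begin{equation}\label{eq:xi}
k_b=\frac1\mu\int_0^1(\lambda_b-z_b)_+\dd u,\qquad m_b=z_b(s_b+),\qquad
\xi(b)=\frac{\lambda_b-m_b+\frac12m_b^2s_b'}{k_b}.
\end{equation}
Here $s_b'$ is the derivative of the monotone map $b\mapsto s_b$, which exists almost everywhere.

\begin{theorem}\label{th:single}
Let $\rho=\rho_h$ with $h(0+)=0$. Then $W(b)=0$ for $b\ge\beta_0$, and
\[
W(b)=\lambda_b\mu-k_bM^2=\int_b^{\beta_0}\xi(v)\dd v\qquad\text{for }b<\beta_0 .
\]
\begin{itemize}
\item[\bf(i)] {\bf No order.} The order $x^*=0$ is optimal if and only if $\beta\ge\beta_0$.
\item[\bf(ii)] {\bf Direct rule.} If $\beta<\beta_0$, $\check W(\beta)=W(\beta)$ and $s'_\beta$ exists, the unique optimal order is $x^*=\xi(\beta)$. If $h$ is also left-continuous, a worst-case distribution is the law of
\[
S^*=(\lambda_\beta-z_\beta(U))_+/k_\beta,\qquad U\text{ uniform on }(0,1).
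\]
\item[\bf(iii)] {\bf Averaged rule.} If $\check W(\beta)<W(\beta)$, let $(b_1,b_2)$ be the largest open interval around $\beta$ on which $\check W<W$. The unique optimal order is
\[
x^*=\frac1{b_2-b_1}\int_{b_1}^{b_2}\xi(b)\dd b,
\]
and problem \eqref{eq:prob} has no saddle point.
\end{itemize}
\end{theorem}

The three cases cover almost every $\beta$. At the remaining points Theorem~\ref{th:main} gives the interval between the one-sided limits of the rule. Case {\bf(iii)} is ironing in the sense of \citet{M81}, carried out along the cost ratio. Within an ironed interval the order does not react to cost.

For small $r$ no equation needs to be solved. Let $\bar z_b$ and $D_b$ be the mean and standard deviation of $z_b(U)$. If $z_b$ is bounded and $r\,(z_b(1-)-\bar z_b)\le D_b$, then $k_b=D_b/\sigma$ and $\lambda_b=\bar z_b+\mu k_b$ solve \eqref{eq:root}. Hence
\begin{equation}\label{eq:low}
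W_h(b)=\mu\bar z_b-\sigma D_b,\qquad \xi(b)=\mu+\sigma\,\frac{2\bar z_b-2m_b+m_b^2s_b'}{2D_b}.
\end{equation}

\begin{corollary}\label{co:convex}
Let $\rho=\rho_h$, where $h$ is any convex distortion, with left derivative $h'$. Then $\check W=W$. For $\beta<h(u_0)$ and $s=h^{-1}(\beta)$, the optimal orders are exactly
\begin{equation}\label{eq:cvx}
x^*=\frac{\lambda_\beta-\tau/2}{k_\beta}
=\frac\mu{t^*}-\frac{\sigma_*}{t^*}\,\frac{t^*\tau-2(h(t^*-)-\beta)}{2\Delta_*},\qquad \tau\in[h'(s),h'(s+)],
\end{equation}
where $\sigma_*^2=t^*M^2-\mu^2$, $\Delta_*^2=t^*\int_s^{t^*}h'(u)^2\dd u-(h(t^*-)-\beta)^2$, and
\begin{equation}\label{eq:tstar}
t^*=\sup\Big\{t\in(s,1):(1+r^2)(th'(t)-h(t)+\beta)^2\le s\,h'(t)^2+\int_s^t(h'(t)-h'(u))^2\dd u\Big\}.
\end{equation}
\end{corollary}

\begin{proof}
The map $(b,F)\mapsto\int(h(\bar F)-b)_+\dd y$ is jointly convex and $\cS$ is convex. So $W$ is convex by Lemma~\ref{lm:W}. We have $z_\beta=h'1_{(s,1)}$, and the right and left derivatives of $b\mapsto s_b$ at $\beta$ are $1/h'(s+)$ and $1/h'(s)$. Lemma~\ref{lm:der}(b) and Theorem~\ref{th:main} give the first expression in \eqref{eq:cvx}.

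The inequality in \eqref{eq:tstar} compares the two sides of \eqref{eq:root} at $\lambda=h'(t)$, and it holds exactly when $h'(t)\le\lambda_\beta$. Thus $(\lambda_\beta-z_\beta)_+=(\lambda_\beta-z_\beta)1_{(0,t^*)}$ almost everywhere. Its first two moments are $k_\beta\mu$ and $k_\beta^2M^2$. This gives $t^*\lambda_\beta=k_\beta\mu+h(t^*-)-\beta$ and $k_\beta\sigma_*=\Delta_*$, which yield the second expression.
\end{proof}

The second expression in \eqref{eq:cvx} is the formula of \citet{LMV25}, now without the condition $h'\in L^2$. Their test for $t^*$ has $\int_0^1(h'(u)-h(t)+\beta)^2\dd u$ in place of the right side in \eqref{eq:tstar}, and the two tests are not equivalent. Let $h$ have slope $1/2$ on $[0,1/2]$ and slope $3/2$ afterwards, with $\beta=1/8$ and $r^2=6/5$. Then \eqref{eq:tstar} gives $t^*=1/2$, whereas the printed test gives $(13-\sqrt{39})/12\approx0.563$.

\paragraph{Worst-case distributions}
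In case {\bf(ii)}, $S^*$ has an atom of mass $s_\beta$ at $\lambda_\beta/k_\beta$, and its remaining mass lies in $[0,(\lambda_\beta-m_\beta)/k_\beta]$. The order lies in the gap between the two parts, a fraction $m_\beta s'_\beta/2\le1/2$ of the way up. For a smooth convex distortion it is the midpoint. For Value-at-Risk it is the lower end.

\section{Impact of Risk Aversion on Optimal Ordering Behavior}

We first apply the rule to three criteria from Table~\ref{tab}. We use one consequence of \eqref{eq:low} and Theorem~\ref{th:single}: if $z_b$ is constant on $(s_b,1)$ and $\bar z_b=1-b$, then
\begin{equation}\label{eq:two}
W_h(b)=(1-b)\Big(\mu-\sigma\sqrt{s_b/(1-s_b)}\Big)_+ .
\end{equation}

\begin{example}[Range Value-at-Risk]\label{ex:rvar}
Let $0\le\alpha_1<\alpha_2\le1$. Here $s_b=\alpha_1+b(\alpha_2-\alpha_1)$ for $b<1$, and \eqref{eq:two} applies. The second derivative of $(\alpha_2-s)\sqrt{s/(1-s)}$ is
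\[
-\frac{\alpha_2-s+4s(1-\alpha_2)}{4s^{3/2}(1-s)^{5/2}}\le0\qquad(0<s<\alpha_2),
\]
so $W$ is convex. With $s=s_\beta$, nothing is ordered if $s\ge u_0$, and otherwise
\[
x^*=\mu-\sigma\sqrt{\frac s{1-s}}+\sigma\,\frac{\alpha_2-s}{2\sqrt s\,(1-s)^{3/2}} .
\]
For $\alpha_2=1$ this is the CVaR rule $x^*=\mu+\sigma(1-2s)/(2\sqrt{s(1-s)})$.
\end{example}

\begin{example}[An average of two quantiles]\label{ex:gap}
Let $h=\frac121_{(1/5,1]}+\frac121_{(1/2,1]}$ and $r<1$. By \eqref{eq:two}, $W(b)=(1-b)(\mu-\sigma/2)$ on $(0,1/5]$ and $W(b)=(1-b)(\mu-\sigma)$ on $[1/2,1]$. On $(0,1/2]$ the function $g_b$ is affine in $b$, so $W$ is concave there by Lemma~\ref{lm:W}. Hence $\check W$ has slope $-\mu$ on $(0,1/2)$, and $x^*=\mu$ for all $\beta<1/2$. The direct rule would give $\mu-\sigma/2$ for $\beta<1/5$. Replacing $h$ by its convex envelope, which is the distortion of $\CVaR_{1/5}$, gives $\mu$ only at $\beta=3/8$.
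\end{example}

\begin{example}[Expectiles]\label{ex:exp}
For $\nu>1$, let $\rho(X)$ be the root $e$ of $\nu\E(X-e)_+=\E(e-X)_+$. Then $\kappa=0$, and $\cK$ consists of the convex distortions with the two slopes $w$ and $\nu w$, for $1/\nu\le w\le1$ \citep{BKMR14}. Put $w_b=(1+b(\nu-1))/\nu$ and $b_0=(\nu-1)/(2\nu-1)$. The integral $\int z_b^2$ equals $\nu w(1-b)$ for $w\le w_b$, and $(1+\nu-b)w-\nu w^2$ for $w\ge w_b$. It is largest at $w=\max\{w_b,(1+\nu-b)/(2\nu)\}$. So the largest value $D(b)$ of $D_b$ satisfies
\[
D(b)^2=\frac{(1+\nu-b)^2}{4\nu}-(1-b)^2\quad(b\le b_0),\qquad D(b)^2=\nu b(1-b)\quad(b\ge b_0).
\]
This function is $C^1$ and concave, so $D$ is concave. By \eqref{eq:lower} below and Cauchy--Schwarz, $W$ lies above the convex function $(\mu(1-b)-\sigma D(b))_+$. By \eqref{eq:two} with $w=w_b$, equality holds on $[b_0,1]$. Thus, for $\beta\ge b_0$, an optimal order is
\[
x^*=\mu+\sqrt\nu\,\sigma\,\frac{1-2\beta}{2\sqrt{\beta(1-\beta)}}\quad\text{if }\nu r^2<\frac{1-\beta}\beta,\qquad x^*=0\quad\text{otherwise}.
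\]
This is Scarf's rule with $\sqrt\nu\,\sigma$ in place of $\sigma$. For $\beta<b_0$, \eqref{eq:low} gives equality at $\beta$ whenever $r(\nu-1+\beta)\le2D(\beta)$, and then $x^*=\mu+\sigma D'(\beta)$ is optimal.
\end{example}

We now ask which orders risk aversion can justify at all. Write $X\preceq_{\rm icx}Y$ if $\E\phi(X)\le\E\phi(Y)$ for all increasing convex $\phi$. Equivalently, $\CVaR_\alpha(X)\le\CVaR_\alpha(Y)$ for all $\alpha\in[0,1)$ \citep[Section 4.A]{SS07}. Call $\rho$ \emph{risk averse} if $X\preceq_{\rm icx}Y$ implies $\rho(X)\le\rho(Y)$. This includes all law-invariant convex risk measures. It also includes concave expected utility, for which we give no ordering formula.

If $\beta\ge u_0$, every order has nonnegative expected loss under $F_0$, so $x=0$ is optimal for every risk-averse $\rho$. For $\beta<u_0$, put
\[
\omega=\frac\beta{1-\beta},\qquad f(a)=a-\frac\omega2\,a(1+a^2),\qquad \bar a=\max\Big\{r,\sqrt{\frac{(2-\omega)_+}{3\omega}}\Big\},
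\]
and
\[
\underline x=\frac{\mu^2+\sigma^2}{2\mu},\qquad x^{\rm S}=\mu+\sigma f(\omega^{-1/2}),\qquad \bar x=\mu+\sigma f(\bar a).
\]
The middle quantity is Scarf's order.

\begin{theorem}\label{th:range}
Let $\beta<u_0$.
\begin{itemize}
\item[\bf(i)] For every risk-averse $\rho$, the function $R$ is nondecreasing on $[\bar x,\infty)$. If $\rho$ is also translation invariant, no order above $\bar x$ is optimal.
\item[\bf(ii)] For every risk-averse and positively homogeneous $\rho$, the function $R$ is linear on $[0,\underline x]$.
\item[\bf(iii)] We have $\underline x<x^{\rm S}<\bar x$. Every $x\in(\underline x,\bar x)$ is the unique optimal order for some criterion $\theta\E+(1-\theta)\CVaR_\alpha$ with $\theta\in[0,1]$ and $\alpha\in[0,1)$.
\end{itemize}
\end{theorem}

Up to ties, a coherent newsvendor therefore orders nothing or orders between $\underline x$ and $\bar x$, and both bounds are sharp. The mean--CVaR example of \citet{LMV25} already has a cost threshold that depends on the preference. Part {\bf(iii)} shows that no common threshold exists: whenever Scarf's newsvendor expects a profit, some coherent newsvendor orders strictly more. For instance, at $\beta=0.7$ and $r=0.3$, Scarf orders about $\mu-0.436\sigma$, the criterion $0.8\,\E+0.2\,\CVaR_{0.9}$ orders about $\mu-0.119\sigma$, and $\bar x=\mu-0.0815\sigma$.

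Two weaker forms of the principle are true. First, $\bar x>\mu$ if and only if $\omega(1+r^2)<2$, that is, $\beta<2/(3+r^2)$. In particular, no law-invariant convex risk measure orders above the mean when $\beta\ge2/3$. Second, fix $p$ and let $x^*(b)$ be an optimal order at cost ratio $b$. Theorem~\ref{th:main} gives $\int_\beta^1x^*(b)\dd b=-\rho^{\rm wc}/p$. So a larger criterion in the class \eqref{eq:class} always orders weakly less \emph{on average} over the cost ratios above $\beta$.

\section{Proofs of Theorems \ref{th:main}, \ref{th:single} and \ref{th:range}}

Let $\cS^\le$ and $\cS^\ge$ be the sets of cdfs on $\R_+$ with mean $\mu$ and finite variance at most, respectively at least, $\sigma^2$. For a cdf $F$ write $q(u)=F^{-1}(1-u)$. We use a standard fact. The convex envelope of a bounded lower semicontinuous function on a compact interval agrees with the function at each point that is not interior to an interval on which the envelope is affine.

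The first lemma adapts the envelope method of \citet{SZ23} and \citet{PWW25} to nonnegative demand and an exact variance.

\begin{lemma}\label{lm:W}
For every distortion $h$ and every $b\in(0,1]$,
\[
W_h(b)=\inf_{F\in\cS}I(F),\qquad I(F):=\int_0^\infty g_b(\bar F(y))\dd y .
\]
\end{lemma}

\begin{proof}
We drop the index $b$ and put $\Phi(\lambda)=\lambda\mu-M\|(\lambda-z)_+\|$.

\emph{Step 1: $\inf_{\cS^\le}I=\Gamma_h$.} For $F\in\cS^\le$ and $\lambda\ge0$, Tonelli's theorem and Cauchy--Schwarz give
\begin{equation}\label{eq:lower}
I(F)\ge\int_0^\infty\check g(\bar F)\dd y=\int_0^1qz\dd u\ge\lambda\mu-\int_0^1q\,(\lambda-z)_+\dd u\ge\Phi(\lambda).
\end{equation}
For the converse, let $z_0=z(0+)$ and let $\ell_0$ be the length of $\{z=z_0\}$. For $\lambda>z_0$ put
\[
A(\lambda)=\int_0^1(\lambda-z)_+\dd u,\qquad N(\lambda)=\int_0^1(\lambda-z)_+^2\dd u,\qquad Q=N/A^2.
\]
The function $Q$ is continuous. It tends to $1/\ell_0\in[1,\infty]$ as $\lambda\downarrow z_0$, and to $1$ as $\lambda\to\infty$.
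\begin{itemize}
\item If $\ell_0<u_0$, choose $\lambda$ with $Q(\lambda)=1+r^2$, and put $k=A(\lambda)/\mu$ and $q=(\lambda-z)_+/k$. Then $\int q=\mu$, $\|q\|=M$ and $\int qz=\lambda\mu-kM^2=\Phi(\lambda)$.
\item If $\ell_0\ge u_0$, put $q=(\mu/\ell_0)1_{(0,\ell_0)}$. Then $\int q=\mu$, $\|q\|\le M$ and $\int qz=z_0\mu=\Phi(z_0)$.
\end{itemize}
In both cases the law $F$ of $q(U)$ lies in $\cS^\le$. Each positive value $u$ of $\bar F$ is $\ell_0$ or the length of a set $\{z<t\}$. Such a point is not interior to an interval on which $\check g$ is affine. The lower semicontinuous hull of $g$ is $u\mapsto g(u-)$, with $g(0-)=0$, so $\check g(u)=g(u-)$. Therefore
\begin{equation}\label{eq:attain}
\int_0^\infty g(\bar F(y)-)\dd y=\int_0^1qz\dd u\le\Gamma_h .
\end{equation}
This suffices if $g$ is left-continuous. In general, perform the construction with $M\sqrt{1-\varepsilon}>\mu$ in place of $M$, and set $\bar F_\varepsilon(y)=(1-\varepsilon)\bar F((1-\varepsilon)y)$. Then $F_\varepsilon\in\cS^\le$. By \eqref{eq:attain}, $(1-\varepsilon)I(F_\varepsilon)$ is at most the value of \eqref{eq:Gamma} at $M\sqrt{1-\varepsilon}$. That value is a finite convex function of $M\in(\mu,\infty)$, hence continuous. Let $\varepsilon\downarrow0$.

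\emph{Step 2: $\inf_{\cS^\ge}I=\Gamma_h^0$.} Let $F$ have mean $\mu$, and let $\eta$ be the image under $\bar F$ of Lebesgue measure on $\{y\ge0:\bar F(y)>0\}$. Then $\pi(\mathrm dv)=v\,\eta(\mathrm dv)/\mu$ is a probability measure on $(0,1]$. With $q_v=(\mu/v)1_{(0,v)}$,
\[
q=\int q_v\,\pi(\mathrm dv),\qquad I(F)=\mu\int\frac{g(v)}v\,\pi(\mathrm dv).
\]
Every probability measure $\pi$ on $(0,1]$ arises in this way, so $I$ is affine in $q$. If $\pi=\theta\delta_u+(1-\theta)\delta_v$ with $u\le v$, then $\|q\|^2=\mu^2(\theta^2/u+(1-\theta^2)/v)$. Thus $\Gamma_h^0$ is the infimum of $I$ over the members of $\cS^\ge$ for which $\pi$ has at most two support points.

Now take any $F\in\cS^\ge$ with $I(F)<\infty$, and put $e(v)=\langle q_v,q\rangle/\|q\|$. The point $(I(F),\|q\|)$ is the $\pi$-mean of the points $(\mu g(v)/v,e(v))\in\R^2$. By Carath\'eodory's theorem it lies in a triangle spanned by three of them. Moving vertically upward to the boundary of this triangle gives a measure $\pi'$ on at most two points, with the same value of $I$ and with $\int e\dd\pi'\ge\|q\|$. By Cauchy--Schwarz, the corresponding $q'$ satisfies $\|q'\|\ge\|q\|\ge M$. Hence $I(F)\ge\Gamma_h^0$.

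\emph{Step 3.} Since $\cS=\cS^\le\cap\cS^\ge$, we have $\inf_\cS I\ge W_h$. Conversely, take $F_1\in\cS^\le$ and $F_2\in\cS^\ge$. Along the segment joining their quantile functions, $I$ is affine and the norm is continuous. So the segment contains a member of $\cS$ with $I\le\max\{I(F_1),I(F_2)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For all $F$, $h$ and $x\ge0$,
\begin{equation}\label{eq:id}
\int_0^xh(\bar F(y))\dd y=\inf_{0<b\le1}\Big\{bx+\int_0^\infty\big(h(\bar F(y))-b\big)_+\dd y\Big\}.
\end{equation}
The inequality $\le$ follows from $h\le b+(h-b)_+$. Since $h(\bar F(\cdot))$ is nonincreasing, equality holds at $b=h(\bar F(x))$ if this number is positive, and in the limit $b\downarrow0$ otherwise. Related representations of capped losses appear in \citet{GJW24}, \citet{CLY24} and \citet{LMV25}.

Insert \eqref{eq:id} into \eqref{eq:choquet} and \eqref{eq:class}, and interchange the suprema over $F$, $h$ and $b$. Lemma~\ref{lm:W} then gives the first formula in \eqref{eq:R}.

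Testing with $F_0$ shows that $0\le W(b)\le(1-b)M^2/\mu$. So $\check W$ is finite, nonnegative and convex, and it tends to $\check W(1)=0$ as $b\uparrow1$. In particular it is nonincreasing. The functions $W$ and $\check W$ have the same affine minorants, whence
\[
R(x)=-p\inf_{0<b\le1}\{\check W(b)+(b-\beta)x\}\ge-p\,\check W(\beta).
\]
Equality holds exactly when $-x$ is a subgradient of $\check W$ at $\beta$. Such subgradients exist and are nonpositive.
\end{proof}

The next lemma differentiates $W_h$. It avoids tracking how the envelope $\check g_b$ moves with $b$.

\begin{lemma}\label{lm:der}
Let $h(0+)=0$.
\begin{itemize}
\item[(a)] The function $W_h$ is locally Lipschitz on $(0,1]$ and vanishes exactly for $b\ge\beta_0$. For $b<\beta_0$, equation \eqref{eq:root} has a unique positive root $\lambda_b$. It is the unique maximizer in \eqref{eq:Gamma}, it exceeds $m_b$, and $W_h(b)=\lambda_b\mu-k_bM^2$.
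\item[(b)] Let $\beta<\beta_0$, and suppose that $b\mapsto s_b$ has finite right and left derivatives $d_\pm$ at $\beta$. Then $m_\beta d_+\le1$. With $m_\pm=\min\{m_\beta,1/d_\pm\}$,
\[
-(W_h)'_\pm(\beta)=\frac{\lambda_\beta-m_\pm+\frac12m_\pm^2d_\pm}{k_\beta}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $N(\lambda,b)$ and $\Phi(\lambda,b)$ for the functions in the proof of Lemma~\ref{lm:W}.

(a) We have $s_b>0$, so $W_h=\Gamma_h$, and $z_b=0$ on $(0,s_b)$. For $u_1\in(s_b,1)$, the convex function $g_b(u_1)(u-u_1)_+$ lies below $g_b$. Hence $z_b>0$ on $(s_b,1)$, and so $z_0=0$ and $\ell_0=s_b$. Note also that $s_b\ge u_0$ if and only if $b\ge\beta_0$. In that case $N\ge\lambda^2u_0$ gives $W_h(b)=0$.

Let $b<\beta_0$. Then $\Phi(\lambda,b)/\lambda\to\mu-M\sqrt{s_b}>0$ as $\lambda\downarrow0$, so $W_h(b)>0$. If $\ell$ is the length of $\{z_b<\lambda\}$, then $(\log Q)'=2(A^2-\ell N)/(AN)$ for almost every $\lambda$. By Cauchy--Schwarz this is negative unless $z_b$ is constant on $\{z_b<\lambda\}$, that is, unless $\lambda\le m_b$. On $(0,m_b]$ we have $Q=1/s_b>1+r^2$. So $Q=1+r^2$ has exactly one root, and this root exceeds $m_b$. Since $\partial_\lambda\Phi=\mu-M/\sqrt Q$, the root is the unique maximizer. At the root, $\sqrt N=k_bM$.

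For $t\ge0$ put
\[
G_b(t)=\sup_{0\le u\le1}\{tu-g_b(u)\}=\sup_{0\le u\le1}\{tu-\check g_b(u)\}=\int_0^1(t-z_b)_+\dd u .
\]
Then
\begin{equation}\label{eq:NG}
N(\lambda,b)=2\int_0^\lambda G_b(t)\dd t,\qquad |G_b(t)-G_{b'}(t)|\le|b-b'| .
\end{equation}
Together with $N(\lambda,b)\ge\lambda^2s_b$, this gives $|\Phi(\lambda,b)-\Phi(\lambda,b')|\le M|b-b'|/\sqrt{s_{\min\{b,b'\}}}$ for all $\lambda$. So $W_h$ is locally Lipschitz.

(b) Write $s=s_\beta$, $m=m_\beta$ and $H_t(v)=ts_v-v$. We claim that
\begin{equation}\label{eq:GH}
G_b(t)=b+\sup_{b\le v\le1}H_t(v).
\end{equation}
Given $u$, the choice $v=\max\{h(u),b\}$ has $u\le s_v$ and $g_b(u)=v-b$, which proves $\le$. Given $v$, every $u<s_v$ has $g_b(u)\le v-b$, which proves $\ge$. Moreover, $G_\beta(t)=ts$ for $t\le m$, and $G_\beta(t)>ts$ for $t>m$.

Let $t>m$. Then $\sup_{[\beta,1]}H_t>H_t(\beta)$, and $H_t$ is continuous at $\beta$. So the supremum in \eqref{eq:GH} is constant for $b$ near $\beta$, and $\partial_bG_b(t)=1$ at $\beta$.

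From $G_\beta(m)=ms$ we get $m(s_v-s)\le v-\beta$ for $v\ge\beta$. Hence $md_+\le1$. Now let $0<t<m$. Then
\[
H_t(v)\le H_t(\beta)-(1-t/m)(v-\beta)\qquad(v\ge\beta).
\]
For $b>\beta$ we have $H_t(b)\ge H_t(\beta)-(b-\beta)$, so only points with $v-\beta=O(b-\beta)$ matter in \eqref{eq:GH}. Expanding $s_v$ to first order and using $td_+<1$ gives
\[
\sup_{[b,1]}H_t=H_t(\beta)+(td_+-1)(b-\beta)+o(b-\beta)\qquad(b\downarrow\beta).
\]
For $b<\beta$ only $v\in[b,\beta]$ matters, and
\[
\sup_{[b,1]}H_t=H_t(\beta)+(1-td_-)_+(\beta-b)+o(\beta-b)\qquad(b\uparrow\beta).
\]
Thus the one-sided derivatives of $G_b(t)$ at $\beta$ are $\min\{1,td_\pm\}$ for $t<m$. By \eqref{eq:NG} and dominated convergence,
\[
\partial_b^\pm N(\lambda,\beta)=m_\pm^2d_\pm+2(\lambda-m_\pm)\qquad(\lambda>m).
\]
Finally,
\[
\Phi(\lambda_\beta,b)-\Phi(\lambda_\beta,\beta)\le W_h(b)-W_h(\beta)\le\Phi(\lambda_b,b)-\Phi(\lambda_b,\beta).
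\]
As $b\to\beta$ we have $\lambda_b\to\lambda_\beta$, because the concave functions $\Phi(\cdot,b)$ converge pointwise to a function with a unique maximizer. By \eqref{eq:NG}, the difference quotients of $N$ in $b$ are $2$-Lipschitz in $\lambda$. After division by $b-\beta$, both outer terms therefore have the one-sided limits
\[
-\frac{M\,\partial_b^\pm N(\lambda_\beta,\beta)}{2\sqrt{N(\lambda_\beta,\beta)}}=-\frac{\partial_b^\pm N(\lambda_\beta,\beta)}{2k_\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:single}]
By Lemma~\ref{lm:der}, $W$ is locally Lipschitz, and $W'(b)=-\xi(b)$ at every $b<\beta_0$ where $s_b'$ exists. This gives the formulas for $W$.

(i) Since $R(0)=0$, the order $0$ is optimal if and only if $\check W(\beta)=0$. This holds for $\beta\ge\beta_0$. If $\beta<b'<\beta_0$, then $W(b')(b'-b)_+$ is a convex minorant of the nonincreasing function $W$, and it is positive at $\beta$.

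(ii) At a point of contact, every subgradient of $\check W$ equals $W'(\beta)=-\xi(\beta)$. If $h$ is left-continuous, \eqref{eq:attain} shows that the law $F^*\in\cS$ of $S^*$ attains $W(\beta)$ in Lemma~\ref{lm:W}. By \eqref{eq:choquet}, $\rho_h^{F^*}(\psi(x^*,S))\ge-pW(\beta)=R(x^*)$, so $F^*$ is a worst case.

(iii) The bounded monotone function $W$ extends continuously to $[0,1]$. Its envelope is affine on $[b_1,b_2]$ and agrees with $W$ at both ends, which gives the slope. By \eqref{eq:choquet} and Lemma~\ref{lm:W},
\[
\sup_{F\in\cS}\inf_{x\ge0}\rho_h^F(\psi(x,S))=-pW(\beta)<\rho^{\rm wc},
\]
so there is no saddle point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}]
The function $f$ is strictly concave on $[0,\infty)$, and $\bar a$ maximizes it on $[r,\infty)$. The condition $\beta<u_0$ means $r<\omega^{-1/2}$, so $\bar a<\omega^{-1/2}$ and $x^{\rm S}<\bar x$. Also, $\mu+\frac\sigma2(a-1/a)$ increases from $\underline x$ to $x^{\rm S}$ as $a$ goes from $r$ to $\omega^{-1/2}$.

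(i) First let $\rho=\rho_h$ with $h$ convex, and write $R_h$ for $R$. By \eqref{eq:R}, $R_h$ is convex, so it suffices to find one optimal order at most $\bar x$. If $\beta\ge h(u_0)$, take $0$. Otherwise use Corollary~\ref{co:convex} and drop the index $\beta$. The variable $S^*=(\lambda-z(U))_+/k$ has its law in $\cS$ and takes its maximum $T=\lambda/k$ with probability $s$. Put $a=(T-\mu)/\sigma$. From $M^2\le T\mu$ we get $a\ge r$. Cantelli's inequality gives $s\le1/(1+a^2)$. With the convexity of $h$, we obtain
\begin{equation}\label{eq:ineq}
\tau\ge\frac\beta s\ge\beta(1+a^2),\qquad k\sigma a=\int_0^1\min\{z,\lambda\}\dd u\le1-\beta .
\end{equation}
Therefore $x^*=T-\tau/(2k)\le\mu+\sigma f(a)\le\bar x$.

Now let $\rho$ be any risk-averse criterion. Fix $\bar x\le x<x'$ and $F\in\cS$. For $F'\in\cS^\le$ and $\alpha\in[0,1)$ put
\[
J_\alpha(F')=\CVaR_\alpha^{F'}(\psi(x',S))-\CVaR_\alpha^F(\psi(x,S)).
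\]
The set $\cS^\le$ is convex and weakly compact, since its second moments are bounded. By \eqref{eq:choquet}, $J_\alpha$ is concave and weakly continuous. For finitely many levels $\alpha_i$ and probability weights $w_i$, we have $\sum_iw_i\CVaR_{\alpha_i}=\rho_h$ for a convex $h$. Hence
\[
\max_{F'\in\cS^\le}\sum_iw_iJ_{\alpha_i}(F')\ge R_h(x')-R_h(x)\ge0 .
\]
By the minimax theorem of \citet{Si58}, a single $F'$ satisfies $J_{\alpha_i}(F')\ge0$ for all $i$. By compactness, a single $F'$ satisfies $J_\alpha(F')\ge0$ for all $\alpha$. Thus $\psi(x,S)\preceq_{\rm icx}\psi(x',S')$ for $S\sim F$ and $S'\sim F'$.

Write $\E[S'^2]=\theta M^2$ with $\theta\le1$. Multiply $S'$ by an independent variable that equals $1/\theta$ with probability $\theta$ and $0$ otherwise. The product has its law in $\cS$. By Jensen's inequality it increases the loss in the order $\preceq_{\rm icx}$, because $\psi(x',\cdot)$ is convex. So $\rho^F(\psi(x,S))\le R(x')$, and hence $R(x)\le R(x')$.

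Suppose that $\rho$ is translation invariant and $x>\bar x$. The ceiling is continuous in $c$, so some $c'<c$ has a ceiling $\bar x'<x$. Lowering the cost from $c$ to $c'$ subtracts from $R$ the linear function of slope $c-c'$. So $R$ is strictly increasing on $[\bar x',\infty)$, and $x$ is not optimal.

(ii) Let $x\le\underline x$, $S\sim F\in\cS$ and $S_0\sim F_0$. For $0\le t\le x$ we have $(t-S)_+\le t(1-\mu S/M^2)^2$. So $\E(t-S)_+\le t(1-u_0)=\E(t-S_0)_+$, which is Scarf's bound. It follows that
\[
\psi(x,S)\preceq_{\rm icx}\psi(x,S_0)=x\,(c-p1_{\{S_0>0\}}).
\]
Hence $R(x)=x\,\rho(c-p1_{\{S_0>0\}})$.

(iii) By Example~\ref{ex:rvar}, $\CVaR_\alpha$ has the unique optimal order $\mu+\frac\sigma2(a-1/a)$ when $s_\beta=1/(1+a^2)<u_0$. As $\alpha$ varies, these orders fill $(\underline x,x^{\rm S}]$.

Next, for $\beta\le s<u_0$ and $s\le\alpha<1$, take $\theta=\beta/s$ and $h(u)=\theta u+(1-\theta)(u-\alpha)_+/(1-\alpha)$. Then $h(s)=\beta$. Define
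\[
X(s,\alpha)=\frac{\lambda_\beta-\theta/2}{k_\beta}.
\]
This function is continuous, because $z_\beta$ depends continuously on $(s,\alpha)$ in $L^2$ and the maximizer $\lambda_\beta$ is unique. For $\alpha>s$, Corollary~\ref{co:convex} shows that $X(s,\alpha)$ is the unique optimal order. For $s=\beta$ it equals $x^{\rm S}$. For $\alpha=s=1/(1+a^2)$ with $r<a\le\omega^{-1/2}$, the variable $S^*$ takes the two positive values $\mu+\sigma a$ and $\mu-\sigma/a$. All inequalities in \eqref{eq:ineq} are then equalities for $\tau=\theta$, so $X(s,s)=\mu+\sigma f(a)$. The supremum of these values is $\bar x$. The parameters with $\alpha>s$ form a connected dense subset of the parameter set, so their image under $X$ contains $[x^{\rm S},\bar x)$.
\end{proof}

\section{Multi-Product Risk-Averse Newsvendor}

Consider $n$ products with data $p_i,c_i,\mu_i,\sigma_i$ and ratios $\beta_i=c_i/p_i$. The newsvendor minimizes the supremum $R(\mathbf x)$ of $\rho(\sum_i\psi_i(x_i,S_i))$ over all laws on $\R_+^n$ with these means and variances. \citet{LMV25} showed that the problem separates across products for a single convex distortion. For a general convex risk measure, the products are linked through the common choice of $h$. Let $W_{i,h}$ be the function $W_h$ of product $i$, and put
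\[
\mathbf W(\mathbf b)=\inf_{h\in\cK}\Big\{\sum_{i=1}^np_iW_{i,h}(b_i)+\kappa(h)\Big\},\qquad \mathbf b\in(0,1]^n .
\]

\begin{theorem}\label{th:multi}
Let $\rho$ have the form \eqref{eq:class} with every $h\in\cK$ convex, and let $\check{\mathbf W}$ be the greatest convex minorant of $\mathbf W$. The optimal value is $-\check{\mathbf W}(\boldsymbol\beta)$. An order $\mathbf x$ is optimal if and only if $-(p_1x_1,\dots,p_nx_n)$ is a subgradient of $\check{\mathbf W}$ at $\boldsymbol\beta$. For each product with $\beta_i<\mu_i^2/(\mu_i^2+\sigma_i^2)$, every optimal order satisfies $x_i\le\bar x_i$, where $\bar x_i$ is the single-product ceiling.
\end{theorem}

\begin{proof}
Fix $h$. As in \citet{LMV25}, subadditivity and additivity under comonotonic demands show that the worst case of $\rho_h$ is the sum of the single-product worst cases $R_{i,h}(x_i)$. By \eqref{eq:R},
\[
R(\mathbf x)=\sup_{h\in\cK}\Big\{\sum_iR_{i,h}(x_i)-\kappa(h)\Big\}=-\inf_{\mathbf b}\Big\{\check{\mathbf W}(\mathbf b)+\sum_ip_ix_i(b_i-\beta_i)\Big\}.
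\]
The function $\mathbf W$ is finite, nonnegative and nonincreasing in each coordinate. So is $\check{\mathbf W}$: apply $b_i\mapsto b_i+t(1-b_i)$, $0\le t\le1$, to all points of a convex combination. Its subgradients at the interior point $\boldsymbol\beta$ therefore exist and are nonpositive, which proves the first two claims. By Theorem~\ref{th:range}, each $R_{i,h}$ is nondecreasing beyond $\bar x_i$, and hence so is $R$ as a function of $x_i$. Lowering $c_i$ slightly, as in the proof of Theorem~\ref{th:range}(i), shows that no $x_i>\bar x_i$ is optimal.
\end{proof}

The convexity of $h$ is what makes comonotonic demands a worst case here. We leave the multi-product problem for nonconvex distortions open.

\end{document}
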